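\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\re}{\mathrm{Re}\,}

\title{Sharp Wehrl inequalities for the generalized Husimi functions of $SU(1,1)$ and for Hermite windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-th component of a tensor product of holomorphic discrete series of $SU(1,1)$ defines a quantum channel, whose classical limit is a generalized Husimi function. For $k\geq1$ coherent states do not optimize all convex functionals of this function. We prove that they are nevertheless the only minimizers of its entropy once $k$ and the weight exceed an absolute constant, and we obtain a uniform stability estimate. The theorem includes the Heisenberg group, where it says that Gaussians minimize the entropy of the spectrogram for all but finitely many Hermite windows. For the R\'enyi entropy of order two we find the sharp bound for every $k$ and every weight.
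\end{abstract}

\section{Introduction}

Wehrl \cite{wehrl} conjectured that the entropy of a Husimi function is smallest for coherent states, and Lieb \cite{lieb} proved this for the Heisenberg group. The corresponding theorem is due to Lieb and Solovej \cite{LS} for $SU(2)$ and to Kulikov \cite{kuli} for $SU(1,1)$; see also \cite{frank, LS11}, and \cite{FNT} for stability. Recently H.~Zhang \cite{HZhang} treated all compact semisimple groups. For holomorphic discrete series of Hermitian groups, van Haastrecht and G.~Zhang \cite{vHZ} found the sharp $L^p$-inequalities for even $p$. All these results concern matrix coefficients against a vector of extremal weight, which corresponds to the leading component of a tensor product.

The other components were studied by Aschieri, Ruba and Solovej \cite{ARS} and by van Haastrecht \cite{vH1,vH2}. Let $\Hc_\mu$ be the holomorphic discrete series of lowest weight $\mu$, with orthonormal weight vectors $e_0,e_1,\dots$, and let $P_k$ be the projection of $\Hc_\mu\otimes\Hc_\nu$ onto $\Hc_{\mu+\nu+2k}$. For integer weights the main theorem of \cite{vH2} describes the channels $\mathcal T^\nu_{\mu,k}(A)=P_k(A\otimes I)P_k^*$ by
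\begin{equation}\label{limit}
\lim_{\nu\to\infty}\frac{\mu-1}{\nu}\Tr\,\Phi(\mathcal T^\nu_{\mu,k}(A))=\int\Phi(H^k_\mu(A))\,dm .
\end{equation}
Here $A$ is a state, that is, a positive operator of trace one, and $\Phi\in C^1([0,1])$ vanishes at $0$. The generalized Husimi function
$$H^k_\mu(A)(g\cdot0)=\langle A\,g\cdot e_k,\,g\cdot e_k\rangle$$
is a probability density for a suitably normalized invariant measure $m$. Formulas of this kind are meant to reduce the minimal output entropy of the channels to the minimum of
$$S^k_\mu(A)=-\int H^k_\mu(A)\log H^k_\mu(A)\,dm ,$$
see \cite{ARS}. The present paper is about this minimum.

We also allow $\mu=\infty$, which is the Fock space. Then $H^k_\infty$ is the spectrogram with the $k$-th Hermite function as window, or equivalently the density of a state in the $k$-th Landau level. Its entropy was considered in \cite{mouayn}. Lieb's inequality for arbitrary windows \cite{liebamb} gives $S^k_\infty\geq1$, whereas the value at a coherent state grows like $\frac12\log k$. A closely related conjecture, on bosonic channels with a number state as environment, appears in \cite{VGC}. To our knowledge the minimum of $S^k_\mu$ has not been determined for any $k\geq1$.

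There is a reason why the case $k\geq1$ is different. The function $H^k_\mu$ takes the value $1$ for the state $e_k$, while for a coherent state its maximum is less than $1$. So coherent states do not maximize the right side of (\ref{limit}) for all convex $\Phi$, and the arguments of \cite{kuli,LS}, which treat all convex $\Phi$ at once, cannot extend. For $SU(2)$ there are even equivariant channels whose entropy minimizers are not coherent \cite{ARS}. Our main result is the following. We identify a unit vector with the projection onto it, and we write $\Psi=\Gamma'/\Gamma$.

\begin{theorem}\label{main}
There are absolute constants $N_0$ and $c>0$ with the following property. If $k\geq N_0$ and $N_0\le\mu\le\infty$, then every state $A$ on $\Hc_\mu$ satisfies
\begin{equation}\label{value}
S^k_\mu(A)\geq S^k_\mu(e_0)=(k+\mu)\Psi(k+\mu)-k\Psi(k+1)-\mu\Psi(\mu-1)-\log\frac{(\mu)_k}{k!},
\end{equation}
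with equality if and only if $A$ is a coherent state. Moreover, every unit vector $f$ satisfies
\begin{equation}\label{stab}
S^k_\mu(f)\geq S^k_\mu(e_0)+c\Big(1-\max_g|\langle f,g\cdot e_0\rangle|^2\Big).
\end{equation}
\end{theorem}

No relation between $k$ and $\mu$ is assumed. For $\mu=\infty$ the minimum is $k+1-k\Psi(k+1)+\log k!$. The constants come from a compactness argument and are not explicit, so the entropy problem stays open for small $k\geq1$ and for small $\mu$. For $\Phi(t)=t^2$ we have a complete answer.

\begin{theorem}\label{quad}
Let $1<\mu\le\infty$ and $k\geq0$. Every state $A$ satisfies
$$\int H^k_\mu(A)^2\,dm\le\int H^k_\mu(e_0)^2\,dm=(\mu-1)\binom{2k}{k}\frac{(\mu)_k^2}{(2\mu-1)_{2k+1}} .$$
If $\mu<\infty$, equality holds only for coherent states.
\end{theorem}

The proof of Theorem \ref{main} goes as follows. For large $k$ and $\mu$ the function $H^k_\mu(e_0)$ lives on a thin ring. Across this ring, in the direction $\theta$, the function $H^k_\mu(f)$ approaches the position density of a harmonic oscillator at time $\theta$. Perpendicular directions are related by the Fourier transform. The limiting problem is therefore governed by the entropic uncertainty principle of Hirschman \cite{hirsch}, Beckner \cite{beck} and Bia{\l}ynicki-Birula and Mycielski \cite{BBM}. The main difficulty is that a competitor may depend on $k$ and $\mu$ and carry its mass away from the ring. We exclude this with an exact formula for the quadratic functional and with Tur\'an's theorem, which enters because four points of a plane cannot be equidistant. A second order estimate that is uniform in the parameters then gives the exact inequality. The division into a compactness step and a local step is that of Bianchi and Egnell \cite{BE}, and the use of the tensor square follows the treatment of even exponents in \cite{LS11,vHZ}.

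Section \ref{prelim} fixes the notation and recalls the Clebsch--Gordan coefficients. Section \ref{quadsec} contains the proof of Theorem \ref{quad} and two refinements. In Section \ref{asym} we find the limit of the matrix coefficients, and in Section \ref{hirsec} we solve the limiting problem. Theorem \ref{main} is proved in Section \ref{final}.

\section{Definitions and preliminaries}\label{prelim}

Let $1<\mu\le\infty$ and $\kappa=1/\mu$. A formula containing $\mu$ is to be read as its limit when $\mu=\infty$. In order to include this case we dilate the unit disk to $\D_\mu=\{z\in\C\mid\kappa|z|^2<1\}$, and we put
$$K(z,w)=(1-\kappa z\bar w)^{-\mu},\qquad dm(z)=\frac{(1-\kappa)\,dz}{\pi(1-\kappa|z|^2)^2},\qquad dm_\mu(z)=\frac{dm(z)}{K(z,z)},$$
where $dz$ is Lebesgue measure.

\begin{definition}
$\Hc_\mu$ is the space of holomorphic functions in $L^2(\D_\mu,m_\mu)$.
\end{definition}

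It has reproducing kernel $K$ and orthonormal basis $e_j=((\mu)_j/(\mu^jj!))^{1/2}z^j$. With $\beta_j=\sqrt{j(1+\kappa(j-1))}$ we have
\begin{equation}\label{ladder}
\partial_ze_j=\beta_je_{j-1},\qquad(z+\kappa z^2\partial_z)e_j=\beta_{j+1}e_{j+1}.
\end{equation}

Let $G$ be the group of holomorphic isometries of $\D_\mu$. It is $SU(1,1)/\{\pm1\}$ for $\mu<\infty$ and the group of Euclidean motions for $\mu=\infty$. It acts on $\Hc_\mu$ by a projective unitary representation of weighted composition operators. If $g\cdot0=z$, then
\begin{equation}\label{gek}
(g\cdot e_k)(w)=\mathrm{const}\cdot K(w,z)\Big(\frac{w-z}{1-\kappa\bar zw}\Big)^k .
\end{equation}
The \emph{coherent states} are the unimodular multiples of the vectors $g\cdot e_0$. We normalize Haar measure so that its image under $g\mapsto g\cdot0$ is $m$. Schur orthogonality then reads $\int_G|\langle f,g\cdot h\rangle|^2dg=\|f\|^2\|h\|^2$.

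Thus $H^k_\mu(A)$ is a probability density with values in $[0,1]$, and $S^k_\mu(A)\in[0,\infty]$ is concave in $A$ and invariant under $G$. Two special cases are
\begin{equation}\label{special}
H^0_\mu(f)(z)=\frac{|f(z)|^2}{K(z,z)},\qquad H^k_\mu(e_0)(z)=\frac{(\mu)_k}{\mu^kk!}|z|^{2k}(1-\kappa|z|^2)^\mu .
\end{equation}
The values at $e_0$ in Theorems \ref{main} and \ref{quad} follow from (\ref{special}) and the Beta integral.

We view $\Hc_\mu\otimes\Hc_\mu$ as a space of functions of $(z,w)$. Let $\Kc_l$ consist of the functions that vanish to order at least $l$ on the diagonal and are orthogonal to those that vanish to order at least $l+1$. From now on $P_l$ is the orthogonal projection onto $\Kc_l$. The $\Kc_l$, $l\geq0$, are the irreducible components of the tensor square. They are pairwise inequivalent, and $(z-w)^l\in\Kc_l$. For $\mu<\infty$ we have $\Kc_l\cong\Hc_{2\mu+2l}$, see \cite{repka,vH2}, and for $\mu=\infty$ one passes to the variables $z\pm w$. Schur orthogonality gives
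\begin{equation}\label{schur}
\int_G|\langle F,g\cdot F'\rangle|^2dg=\sum_{l\geq0}\frac{\|P_lF\|^2\|P_lF'\|^2}{d_l},\qquad d_l=\frac{2\mu+2l-1}{\mu-1}.
\end{equation}

Fix an integer $N$. Let $Q_0,\dots,Q_N$ be the orthogonal polynomials for the weight
$$\rho(i)=\binom Ni\frac{(\mu)_i(\mu)_{N-i}}{(2\mu)_N},\qquad 0\le i\le N,$$
normalized by $Q_l(0)=1$, and let $h_l=\sum_i\rho(i)Q_l(i)^2$. They are Hahn polynomials with both parameters $\mu-1$, or Krawtchouk polynomials if $\mu=\infty$. By \cite[Sections 9.5 and 9.11]{KLS},
\begin{equation}\label{hahn}
(N-2i)Q_l(i)=\alpha_lQ_{l+1}(i)+\gamma_lQ_{l-1}(i),\qquad\frac{h_{l+1}}{h_l}=\frac{\gamma_{l+1}}{\alpha_l},
\end{equation}
where
$$\alpha_l=\frac{(N-l)(l+2\mu-1)}{2l+2\mu-1},\qquad\gamma_l=\frac{l(l+N+2\mu-1)}{2l+2\mu-1}.$$
The next lemma is classical.

\begin{lemma}\label{CG}
We have $\|P_l(e_i\otimes e_{N-i})\|^2=\rho(i)Q_l(i)^2/h_l$ for $l\le N$, and this norm vanishes for $l>N$.
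\end{lemma}

\begin{proof}
The vector $\sum_iF_i\,e_i\otimes e_{N-i}$ is a fixed multiple of $\sum_iF_i\sqrt{\rho(i)}z^iw^{N-i}$. It vanishes to order at least $l$ on the diagonal exactly when $\sum_iF_i\sqrt{\rho(i)}q(i)=0$ for all polynomials $q$ of degree less than $l$. So the part of $\Kc_l$ of degree $N$ is spanned by $F_i=\sqrt{\rho(i)}Q_l(i)$.
\end{proof}

\section{The quadratic functional}\label{quadsec}

Put $a_j=4^{-j}\binom{2j}{j}$. This sequence is log-convex and tends to $0$, and $a_{j+1}/a_j\to1$.

\begin{proposition}\label{weights}
For unit vectors $f,h\in\Hc_\mu$,
$$\int H^k_\mu(f)H^k_\mu(h)\,dm=\sum_{j=0}^k\omega_j\|P_{2j}(f\otimes h)\|^2,\qquad\frac{\omega_j}{\omega_0}=\frac{a_ja_{k-j}}{a_k}\,t_j,$$
where $\omega_0=\int H^k_\mu(e_0)^2dm$ and
$$t_j=\prod_{i=0}^{j-1}\frac{2i+2\mu-1}{2i+2\mu}\cdot\frac{2i+2k+2\mu}{2i+2k+2\mu+1}\le1 .$$
\end{proposition}

\begin{proof}
We apply (\ref{schur}) to $F=f\otimes h$ and $F'=e_k\otimes e_k$. For $N=2k$ and $i=k$ the left side of the recurrence in (\ref{hahn}) is zero. Hence $Q_l(k)=0$ for odd $l$, and $Q_{2j+2}(k)=-(\gamma_{2j+1}/\alpha_{2j+1})Q_{2j}(k)$. By Lemma \ref{CG} the numbers $\omega_j=\|P_{2j}F'\|^2/d_{2j}$ satisfy
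$$\frac{\omega_{j+1}}{\omega_j}=\frac{\alpha_{2j}\gamma_{2j+1}}{\alpha_{2j+1}\gamma_{2j+2}}\cdot\frac{d_{2j}}{d_{2j+2}}
=\frac{2j+1}{2j+2}\cdot\frac{2k-2j}{2k-2j-1}\cdot\frac{t_{j+1}}{t_j}.$$
This gives $\omega_j/\omega_0$, and $f=h=e_0$ gives $\omega_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quad}]
Log-convexity gives $a_ja_{k-j}\le a_k$, so $\omega_j\le\omega_0$. This proves the inequality for unit vectors, and by convexity for all states.

Let $\mu<\infty$. Then $\omega_j<\omega_0$ for $j\geq1$, so equality for a unit vector $f$ forces $P_2(f\otimes f)=0$. By the expression for $P_2$ as a differential operator \cite[Section 2]{vH2}, this means $\mu ff''=(\mu+1)(f')^2$. So $f^{-1/\mu}$ is locally affine, and as $f\in\Hc_\mu$ it is a coherent state. If a state $A$ gives equality, then all its eigenvectors with nonzero eigenvalue are coherent. Two coherent states are never orthogonal, so $A$ has rank one.
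\end{proof}

The weight $\omega_k$ can be as large as $\omega_0$. We therefore need to know that $f\otimes f$ cannot lie almost entirely in $\Kc_{2k}$.

\begin{lemma}\label{turan}
If $l\to\infty$ and $l\le2\mu$, then $\|P_l(f\otimes f)\|^2\le\frac23+o(1)$, uniformly in $\mu$ and in the unit vector $f$.
\end{lemma}

\begin{proof}
The function
$$L(z,w)=\frac{|z-w|^2}{(1-\kappa|z|^2)(1-\kappa|w|^2)}$$
is $G$-invariant. Put $s=\mu l/(2\mu+l)$, so that $\kappa s\le\frac12$. Let $L_0=4s/(1-\kappa s)^2$ and
$$\Omega=\{(z,w)\mid|L(z,w)/L_0-1|<1/4\}.$$
The Toeplitz operator $T$ on $\Hc_\mu\otimes\Hc_\mu$ with symbol $1_\Omega$ is positive and commutes with $G$, so it is a scalar on each component. On $\Kc_l$ this scalar is the probability of $\Omega$ for the probability measure proportional to $|z-w|^{2l}dm_\mu(z)dm_\mu(w)$. We show that it tends to $1$.

The Chu--Vandermonde identity gives
$$n_l:=\|(z-w)^l\|^2=\frac{\mu^l\,l!\,(2\mu+l-1)_l}{(\mu)_l^2},\qquad
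\frac{n_{l+1}}{n_l}=\frac{2\mu(l+1)(2\mu+2l-1)}{(2\mu+l-1)(\mu+l)}.$$
Hence $\E|z-w|^2=4s(1+o(1))$ and $\E|z-w|^4=16s^2(1+o(1))$. The function $i\mapsto\|ze_i\|^2=\mu(i+1)/(\mu+i)$ is concave, and by symmetry the mean degree of $(z-w)^l$ in $z$ is $l/2$. So $\E|z|^2=\E|w|^2\le s(1+2/l)$, and the parallelogram law gives $\E|z+w|^2=o(s)$. It follows that $|z-w|^2/4s$, $|z|^2/s$ and $|w|^2/s$ tend to $1$ in probability. The same then holds for $L/L_0$. Consequently
$$(1-o(1))\|P_l(f\otimes f)\|^2\le\langle T(f\otimes f),f\otimes f\rangle=:p,$$
and $p$ is the probability that two independent points with law $|f|^2dm_\mu$ form a pair in $\Omega$.

Next we show that no four points $z_1,\dots,z_4$ have all their pairs in $\Omega$. With $y_i=z_i/(1-\kappa|z_i|^2)$ and $b_i=|z_i|^2/(1-\kappa|z_i|^2)$ we have
$$L(z_i,z_j)=b_i+b_j+2\kappa b_ib_j-2\re y_i\bar y_j .$$
Choose a unit vector $\xi\in\R^4$ with $\sum\xi_i=0$ and $\sum\xi_iy_i=0$. Then $\sum_{i,j}\xi_i\xi_jL(z_i,z_j)=2\kappa(\sum\xi_ib_i)^2\geq0$. If all pairs were in $\Omega$, this sum would be at most
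$$L_0\sum_{i\neq j}\Big(\xi_i\xi_j+\frac14|\xi_i\xi_j|\Big)\le L_0\Big(-1+\frac34\Big)<0 .$$
So the graph that $\Omega$ defines on $n$ independent points contains no complete graph on four vertices. By Tur\'an's theorem \cite{turan} it has at most $n^2/3$ edges. Taking expectations gives $\binom n2p\le n^2/3$ for all $n$, and so $p\le\frac23$.
\end{proof}

\emph{From now on, limits and the symbol $o(1)$ refer to an arbitrary sequence of parameters with $\min(\mu,k)\to\infty$, unless another variable is indicated.} Vectors may depend on the parameters.

\begin{proposition}\label{refine}
\begin{enumerate}
\item[(a)] Uniformly in the unit vector $f$,
$$\frac1{\omega_0}\int H^k_\mu(f)^2dm\le\frac56+\sup H^0_\mu(f)+o(1).$$
\item[(b)] If also $N\to\infty$, then $\omega_0^{-1}\int H^k_\mu(e_0)H^k_\mu(e_N)\,dm\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By log-convexity,
\begin{equation}\label{middle}
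\frac{\omega_j}{\omega_0}\le\frac{a_Ja_{k-J}}{a_k}=a_J+o(1)\qquad(J\le j\le k-J)
\end{equation}
for every fixed $J$.

(a) Let $p_l=\|P_l(f\otimes f)\|^2$. Since $a_1=\frac12$, the left side is at most
$$\frac12+\frac{p_0}2+\Big(t_k-\frac12\Big)p_{2k}+o(1).$$
If $k\le\mu$, the third term is at most $\frac13+o(1)$ by Lemma \ref{turan}. If $k>\mu$, the inequality $\frac{2y-1}{2y}\le(\frac y{y+1})^{1/2}$ for $y\geq1$ gives $t_k\le(\mu/(\mu+k))^{1/2}\le2^{-1/2}$, and the third term is less than $\frac13$. Finally, (\ref{schur}) with $F'=e_0\otimes e_0$ gives $p_0=d_0\int H^0_\mu(f)^2dm\le d_0\sup H^0_\mu(f)$, and $d_0\to2$.

(b) Now let $p_l=\|P_l(e_0\otimes e_N)\|^2$. By (\ref{middle}) the expression is at most $2J\max_lp_l+a_J+o(1)$, so it suffices to show that $\max_lp_l\to0$. Lemma \ref{CG} and (\ref{hahn}) give
$$r_l:=\frac{p_{l+1}}{p_l}=\frac{N-l}{l+1}\cdot\frac{l+2\mu-1}{l+N+2\mu}\cdot\frac{2l+2\mu+1}{2l+2\mu-1}.$$
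Let the maximum be attained at $l^*$. Since $r_l\to\infty$ for each fixed $l$, we have $l^*\to\infty$. Since $1\le r_{l^*-1}\le3(N-l^*+1)/l^*$, also $N-l^*\to\infty$. So $r_{l^*+i}/r_{l^*-1}\to1$ for each fixed $i\geq0$, and therefore $p_{l^*+i}/p_{l^*}\to1$. As $\sum_lp_l=1$, we get $p_{l^*}\to0$.
\end{proof}

\section{Matrix coefficients for large parameters}\label{asym}

Let $k\geq1$ and $z=re^{i\theta}\neq0$. By (\ref{special}) the function $H^k_\mu(e_0)$ attains its maximum $M$ at $r=r_0$, where
$$r_0^2=\frac k{1+\kappa k},\qquad M=\frac{(\mu)_k}{k!}\frac{k^k\mu^\mu}{(k+\mu)^{k+\mu}} .$$
Note that $r_0\to\infty$. We replace $r$ by the coordinate
$$x=\frac{(1+\kappa k)r^2-k}{r}\in(-\infty,\sqrt\mu),$$
and we rescale the measure to $\sigma=Mm$.

\begin{definition}
For $f\in\Hc_\mu$ and $z=g\cdot0$ let $Vf(z)=M^{-1/2}\langle f,g\cdot e_k\rangle$, where the phase of $g\cdot e_k$ is chosen so that $Ve_0(z)>0$. We write $v_j=Ve_j$ and
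$$\Ec(v)=-\int|v|^2\log|v|^2\,d\sigma .$$
\end{definition}

The map $V\colon\Hc_\mu\to L^2(\sigma)$ is an isometry and $0<v_0\le1$. For a unit vector $f$ we have
\begin{equation}\label{L4}
\Ec(Vf)=S^k_\mu(f)+\log M,\qquad\int|Vf|^4d\sigma\le\int v_0^4\,d\sigma=\frac{\omega_0}M\le1,
\end{equation}
the latter by Theorem \ref{quad}.

The limiting objects live on $\R\times(\R/2\pi\mathbb Z)$. Let $q_j^*$ be the orthonormal polynomials of the standard Gaussian measure, so that $xq^*_j=\sqrt{j+1}\,q^*_{j+1}+\sqrt j\,q^*_{j-1}$. Put
$$d\sigma_*=\frac{dx}{\sqrt{2\pi}}\frac{d\theta}{2\pi},\qquad v_j^*=e^{ij\theta}q_j^*(x)e^{-x^2/4}.$$
We identify every $\Hc_\mu$ with $\ell^2$ through the basis $(e_j)$, and we let $V_*\colon\ell^2\to L^2(\sigma_*)$ be the isometry with $V_*e_j=v_j^*$.

\begin{lemma}\label{coeff}
We have $v_j=e^{ij\theta}q_j(x)v_0$ with real $q_j$, and the following hold.
\begin{enumerate}
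\item[(a)] For each $j$, $v_j\to v_j^*$ and $d\sigma/d\sigma_*\to1$, uniformly for bounded $x$.
\item[(b)] For each $j$, $\displaystyle\lim_{R\to\infty}\limsup\int_{|x|>R}(|v_j|^2+|v_j|^4)\,d\sigma=0$.
\item[(c)] $\int v_0^4\,d\sigma\to2^{-1/2}$ and $\Ec(v_0)\to\frac12$.
\item[(d)] $\displaystyle\lim_{J\to\infty}\limsup\ \sup_{j>J}\int|v_j|^2v_0^2\,d\sigma=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{gek}) the function $u=g\cdot e_k$ solves
$$(w-z)\big((1-\kappa\bar zw)u'-\bar zu\big)=k(1-\kappa r^2)u .$$
We compare the coefficients of $e_j$ using (\ref{ladder}). This gives $v_j=e^{ij\theta}q_jv_0$, where $q_0=1$ and
$$\beta_{j+1}q_{j+1}+\beta_jq_{j-1}=(x+jy)q_j,\qquad y=\frac{1+\kappa r^2}r\le\frac2r .$$
If $r\geq r_0/2$ then $y\le4/r_0$. If $r\le r_0/2$ then $|x|\geq3k/(4r)$, so $y\le8|x|/(3k)$. Thus $y\le o(1)(1+|x|)$ everywhere. Since $\beta_j\to\sqrt j$, induction on $j$ yields
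\begin{equation}\label{global}
|q_j(x)-q_j^*(x)|\le o(1)(1+|x|)^j\quad\text{for all }x .
\end{equation}
Now $\int q_j^2v_0^2\,d\sigma=1$ and $q_j^*$ has degree $j$. So (\ref{global}) implies
\begin{equation}\label{moments}
\limsup\int(1+|x|)^{2j}v_0^2\,d\sigma<\infty\quad\text{for every }j .
\end{equation}
Together with (\ref{global}) and $v_0\le1$ this proves (b).

Write $r=r_0e^\tau$ and $b=\sqrt{k(1+\kappa k)}$, so that $x=2b\sinh\tau$. For bounded $x$ we have $\tau\to0$, and $\kappa k\tau\to0$ because $\kappa k/b\le\sqrt\kappa$. Hence
$$D:=\frac{1-\kappa r^2}{1-\kappa r_0^2}=1-\kappa k(e^{2\tau}-1)\to1 .$$
From (\ref{special}) and the definition of $m$ we find
$$\frac d{dx}\log v_0^2=-\frac{x\,e^\tau}{D\cosh\tau},\qquad\frac{d\sigma}{d\sigma_*}=\frac{C\,e^{2\tau}}{D^2\cosh\tau},$$
with $C$ depending only on $\mu$ and $k$. As $v_0=1$ at $x=0$, we get $v_0^2\to e^{-x^2/2}$ for bounded $x$. Then $\int v_0^2\,d\sigma=1$ and (\ref{moments}) force $C\to1$. This proves (a), and the first limit in (c) follows from (a) and (b).

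By the value of $S^k_\mu(e_0)$ in (\ref{value}), the number $\Ec(v_0)$ equals
$$(k+\mu)\big(\Psi(k+\mu)-\log(k+\mu)\big)-k\big(\Psi(k+1)-\log k\big)-\mu\big(\Psi(\mu-1)-\log\mu\big).$$
Since $\Psi(t)=\log t-\frac1{2t}+O(t^{-2})$, this tends to $-\frac12-\frac12+\frac32=\frac12$. Part (d) follows from Proposition \ref{refine}(b), as $\omega_0\le M$.
\end{proof}

\begin{lemma}\label{localconv}
If unit vectors $f$ converge weakly in $\ell^2$ to $f_*$, then $Vf\to V_*f_*$ in $L^2(\{|x|\le R\},\sigma_*)$ for every $R$. Moreover $V_*f_*\in L^4(\sigma_*)$.
\end{lemma}

\begin{proof}
Write $f=f'+f''$, where $f'$ is the projection onto the span of $e_0,\dots,e_J$. Then $Vf'$ converges by Lemma \ref{coeff}(a). On $|x|\le R$ we eventually have $v_0^2\geq\frac12e^{-R^2/2}$. By orthogonality in $\theta$,
$$\int_{|x|\le R}|Vf''|^2d\sigma\le2e^{R^2/2}\sup_{j>J}\int|v_j|^2v_0^2\,d\sigma .$$
We let $J\to\infty$ and use Lemma \ref{coeff}(d). The last claim follows from (\ref{L4}) and Fatou's lemma.
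\end{proof}

\section{The limiting inequality}\label{hirsec}

Let $h(\rho)=-\int\rho\log\rho$ be the entropy of a density with respect to Lebesgue measure, and let $\hat\varphi(p)=(2\pi)^{-1/2}\int\varphi(t)e^{-itp}dt$. The entropic uncertainty principle \cite{beck,BBM} says that
\begin{equation}\label{hir}
h(|\varphi|^2)+h(|\hat\varphi|^2)\geq\log(\pi e)
\end{equation}
for every Schwartz function $\varphi$ on $\R$ of norm one. The equality cases were studied in \cite{OP}. We need them without any assumed decay, so we prove a version with a remainder. The idea of doubling and rotating the variables is Lieb's \cite{liebgauss}, and the approximation step follows Hirschman \cite{hirsch}; see also \cite{FS}. Put
$$W_\varphi(s,p)=\frac1{\sqrt{2\pi}}\int\varphi\Big(\frac{s+t}{\sqrt2}\Big)\overline{\varphi\Big(\frac{s-t}{\sqrt2}\Big)}e^{-itp}dt .$$
This is the Wigner function, up to a constant factor and a dilation of the plane. It is real and continuous, and $W_\varphi^2$ is a probability density when $\|\varphi\|_2=1$.

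\begin{lemma}\label{wigner}
Let $\|\varphi\|_2=1$, and assume that the two integrals in (\ref{hir}) converge absolutely. If $\rho_1,\rho_2$ are the marginals of $W_\varphi^2$, then
$$h(|\varphi|^2)+h(|\hat\varphi|^2)-\log(\pi e)\geq\tfrac12\|W_\varphi^2-\rho_1\otimes\rho_2\|_1^2 .$$
\end{lemma}

\begin{proof}
First let $\varphi$ be a Schwartz function, and put $F(s,t)=\varphi(\frac{s+t}{\sqrt2})\overline{\varphi(\frac{s-t}{\sqrt2})}$. Then $h(|F|^2)=2h(|\varphi|^2)$ and $h(|\hat F|^2)=2h(|\hat\varphi|^2)$. The Fourier transform in the second variable takes $F$ to $W_\varphi$, and the one in the first variable takes $W_\varphi$ to $\hat F$. We apply (\ref{hir}) to each normalized slice and integrate, which gives
\begin{align*}
h(|F|^2)+h(W_\varphi^2)&\geq2h(\rho_1)+\log(\pi e),\\
h(W_\varphi^2)+h(|\hat F|^2)&\geq2h(\rho_2)+\log(\pi e).
\end{align*}
Adding these shows that the left side in the lemma is at least the mutual information $h(\rho_1)+h(\rho_2)-h(W_\varphi^2)$. Pinsker's inequality gives the claim.

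For general $\varphi$, let $\Gamma_\epsilon$ be the centered Gaussian density of variance $2\epsilon$. The Schwartz functions $\varphi_\epsilon=\Gamma_\epsilon*(e^{-\epsilon t^2}\varphi)$ tend to $\varphi$ in $L^2$, and $\hat\varphi_\epsilon=e^{-\epsilon p^2}(\Gamma_\epsilon*\hat\varphi)$. Write
$$-u^2\log u^2=u^2\log(e^3+u^{-2})-u^2\log(1+e^3u^2)=:\Phi_1(u)-\Phi_2(u).$$
Differentiation shows that $\Phi_1$ is increasing and convex on $[0,\infty)$. So $\int\Phi_1(|\varphi_\epsilon|)\le\int\Phi_1(|\varphi|)$ by Jensen's inequality, while Fatou's lemma applies to $\Phi_2\geq0$. Hence $\limsup_{\epsilon\to0}h(|\varphi_\epsilon|^2)\le h(|\varphi|^2)$, and likewise for $\hat\varphi$. The right side in the lemma is continuous on the unit sphere of $L^2$. So the inequality for $\varphi_\epsilon/\|\varphi_\epsilon\|_2$ passes to the limit.
\end{proof}

Let $\Ec_*$ be defined like $\Ec$, with $\sigma_*$ in place of $\sigma$.

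\begin{proposition}\label{limitineq}
Let $f\in\ell^2$ be a unit vector with $V_*f\in L^4(\sigma_*)$. Then $\Ec_*(V_*f)\geq\frac12$. If equality holds, then $f$ is a multiple of $\sum_j\zeta^je_j/\sqrt{j!}$ for some $\zeta\in\C$.
\end{proposition}

\begin{proof}
The $L^4$ assumption gives $\Ec_*(V_*f)>-\infty$, so we may assume that this integral converges absolutely. Put $\varphi_\theta(t)=\pi^{-1/4}V_*f(\sqrt2\,t,\theta)$. This is the unit vector of $L^2(\R)$ with Hermite coefficients $e^{ij\theta}\langle f,e_j\rangle$. Therefore $\hat\varphi_\theta=\varphi_{\theta-\pi/2}$, and $W_{\varphi_\theta}$ is obtained from $W_{\varphi_0}$ by a rotation through the angle $\theta$. Moreover
$$2\Ec_*(V_*f)-1=\int_0^{2\pi}\Big(h(|\varphi_\theta|^2)+h(|\hat\varphi_\theta|^2)-\log(\pi e)\Big)\frac{d\theta}{2\pi},$$
which is nonnegative by Lemma \ref{wigner}.

If it is zero, then $W_{\varphi_\theta}^2$ is a product density for almost every $\theta$. Choose $\theta$ so that this holds for both $\theta$ and $\theta+\pi/4$. A random vector $(X,Y)$ with density $W_{\varphi_\theta}^2$ then has $X,Y$ independent and $X+Y,X-Y$ independent. By the Kac--Bernstein theorem \cite[Section III.4]{feller}, $X$ and $Y$ are normal with the same variance. Since $W_{\varphi_0}$ is real and continuous, it is a multiple of a Gaussian that is radial about some point. The integral and the $L^2$-norm of an integrable Wigner function are the same for all unit vectors, and they fix the height and the width. So $W_{\varphi_0}$ is a translate of the Wigner function of $\pi^{-1/4}e^{-t^2/2}$. Hence $\varphi_0$ is a phase space translate of this Gaussian, and its Hermite coefficients are as stated.
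\end{proof}

\section{Entropy calculation}\label{final}

We call a unit vector $f\in\Hc_\mu$ \emph{centered} if $H^0_\mu(f)$ attains its maximum at $0$ and $f(0)>0$. Since $H^0_\mu(f)$ vanishes at infinity, every unit vector becomes centered after we apply an element of $G$ and a phase. For a centered vector, (\ref{special}) gives
\begin{equation}\label{centered}
\langle f,e_1\rangle=0,\qquad\max_g|\langle f,g\cdot e_0\rangle|^2=\langle f,e_0\rangle^2 .
\end{equation}
We first prove compactness.

\begin{proposition}\label{compact}
Let $f$ be centered unit vectors with $S^k_\mu(f)\le S^k_\mu(e_0)+o(1)$. Then $f\to e_0$ in $\ell^2$.
\end{proposition}

\begin{proof}
It suffices to treat a subsequence along which $f$ converges weakly to some $f_*$. Put $\lambda=\|f_*\|^2$ and
$$B=\min\Big((1-\lambda)^2,\ \frac56+\lambda\Big).$$
We claim that
\begin{equation}\label{far}
\lim_{R\to\infty}\limsup\int_{|x|>R}|Vf|^4d\sigma\le\frac B{\sqrt2}.
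\end{equation}
The bound with $\frac56+\lambda$ holds even for the integral over all $x$, by Proposition \ref{refine}(a), Lemma \ref{coeff}(c) and (\ref{centered}). For the other bound we split $f=f'+f''$ at the index $J$, as in Lemma \ref{localconv}. By Lemma \ref{coeff}(b) the term $Vf'$ does not contribute to (\ref{far}). By (\ref{L4}) we have $\int|Vf''|^4d\sigma\le(2^{-1/2}+o(1))\|f''\|^4$, and $\lim_{J\to\infty}\lim\|f''\|^2=1-\lambda$. This proves (\ref{far}).

Now we split $\Ec(Vf)$ at $|x|=R$. By Lemma \ref{localconv} and the $L^4$ bound in (\ref{L4}), the part $|x|\le R$ converges to the corresponding part of $\Ec_*(V_*f_*)$. As $R\to\infty$ the latter tends to
$$\Ec_*(V_*f_*)\geq\frac\lambda2-\lambda\log\lambda,$$
where we used Proposition \ref{limitineq}. For the other part let $m_R=\int_{|x|>R}|Vf|^2d\sigma$. Then $\lim_{R\to\infty}\lim m_R=1-\lambda$, and Jensen's inequality gives
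$$-\int_{|x|>R}|Vf|^2\log|Vf|^2d\sigma\geq m_R\log\frac{m_R}{\int_{|x|>R}|Vf|^4d\sigma}\geq m_R\log m_R .$$
By assumption and Lemma \ref{coeff}(c) we have $\limsup\Ec(Vf)\le\frac12$.

Suppose that $\lambda<1$. Using (\ref{far}) we obtain
$$\frac\lambda2-\lambda\log\lambda+(1-\lambda)\log\frac{\sqrt2\,(1-\lambda)}B\le\frac12,$$
that is,
\begin{equation}\label{numeric}
\frac{-\lambda\log\lambda}{1-\lambda}+\log\frac{1-\lambda}B\le\frac{1-\log2}2<0.154 .
\end{equation}
If $\lambda\geq0.04$ we use $B\le(1-\lambda)^2$. The left side is then at least $\frac{-\lambda\log\lambda}{1-\lambda}-\log(1-\lambda)$. This function has derivative $-(1-\lambda)^{-2}\log\lambda>0$, and it exceeds $0.16$ at $\lambda=0.04$. If $\lambda\le0.04$ we use $B\le\frac56+\lambda$. The left side is then at least
$$3\lambda-1.1\lambda+\log\tfrac65-1.2\lambda\geq\log\tfrac65>0.18 .$$
Both cases contradict (\ref{numeric}).

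So $\lambda=1$ and $f\to f_*$ in norm. The same splitting now gives $\Ec_*(V_*f_*)\le\frac12$. By Proposition \ref{limitineq} and (\ref{centered}) we conclude that $f_*=e_0$.
\end{proof}

Next we prove the local estimate. It assumes closeness to $e_0$ in $\ell^2$ only.

\begin{proposition}\label{local}
Let $f\neq e_0$ be centered unit vectors with $f\to e_0$. Then
$$\liminf\frac{S^k_\mu(f)-S^k_\mu(e_0)}{1-\langle f,e_0\rangle^2}\geq1 .$$
\end{proposition}

\begin{proof}
By (\ref{centered}) we can write $f=(e_0+\epsilon\phi)/\sqrt{1+\epsilon^2}$, where $0<\epsilon\to0$ and $\phi=\sum_{j\geq2}\phi_je_j$ is a unit vector. Let $u=V\phi$.

Fix $\eta>0$. There is a constant $C_\eta$ such that for all $t\in\C$
$$|1+t|^2\log|1+t|^2\le2\re t+\re(t^2)+(2+\eta)|t|^2+|t|^2\log(1+C_\eta|t|^2).$$
Near $t=0$ this is Taylor's formula. Away from $0$ it holds for large $C_\eta$, because there the left side is at most $|t|^2\log|t|^2+O(|t|^2)$. Taking $t=\epsilon u/v_0$ we get
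\begin{align*}
|v_0+\epsilon u|^2\log|v_0+\epsilon u|^2\le{}&v_0^2\log v_0^2+2\epsilon v_0(1+\log v_0^2)\re u+\epsilon^2\re(u^2)\\
&+\epsilon^2|u|^2\big(2+\eta+\log(v_0^2+C_\eta\epsilon^2|u|^2)\big).
\end{align*}
The second and third terms on the right are integrable, since $v_0\log v_0\in L^2(\sigma)$ by (\ref{special}). Their integrals vanish, since $u$ contains only positive frequencies in $\theta$. For $\delta>0$ we have
$$\log(v_0^2+C_\eta\epsilon^2|u|^2)\le\log(v_0^2+\delta)+C_\eta\epsilon^2|u|^2/\delta,$$
and $\int|u|^4d\sigma\le1$ by (\ref{L4}). Furthermore
$$(1+\epsilon^2)\Ec(Vf)=\Ec(v_0+\epsilon u)+(1+\epsilon^2)\log(1+\epsilon^2)\geq\Ec(v_0+\epsilon u)+\epsilon^2 .$$
As $1-\langle f,e_0\rangle^2=\epsilon^2/(1+\epsilon^2)$, these estimates combine to
\begin{equation}\label{second}
\frac{S^k_\mu(f)-S^k_\mu(e_0)}{1-\langle f,e_0\rangle^2}\geq\sum_{j\geq2}|\phi_j|^2\tau_j-\Ec(v_0)-1-\eta-\frac{C_\eta\epsilon^2}\delta,
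\end{equation}
where $\tau_j=-\int|v_j|^2\log(v_0^2+\delta)\,d\sigma$.

Jensen's inequality gives $\tau_j\geq-\log(\int|v_j|^2v_0^2\,d\sigma+\delta)$. So by Lemma \ref{coeff}(d) there is a $J$ such that eventually $\tau_j\geq3$ for all $j>J$ and all $\delta\le e^{-4}$. For $2\le j\le J$, Lemma \ref{coeff}(a) and (b) give
$$\tau_j\to-\int|v_j^*|^2\log(e^{-x^2/2}+\delta)\,d\sigma_* .$$
As $\delta\to0$ this increases to $\frac12\int x^2|v_j^*|^2d\sigma_*=j+\frac12$. We can therefore fix $\delta$ so that eventually $\tau_j\geq\frac52-\eta$ for all $j\geq2$. Since $\Ec(v_0)\to\frac12$, the lower limit in (\ref{second}) is at least $1-2\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that (\ref{stab}) fails for every choice of $N_0$ and $c$. Then for each $n$ there are parameters with $\min(\mu,k)\geq n$ and a unit vector $f$, which we may take to be centered, such that
$$S^k_\mu(f)-S^k_\mu(e_0)<\frac1n\big(1-\langle f,e_0\rangle^2\big).$$
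In particular $f\neq e_0$. Proposition \ref{compact} gives $f\to e_0$, and this contradicts Proposition \ref{local}. So (\ref{stab}) holds.

Let $A$ be a state with nonzero eigenvalues $\lambda_i$ and orthonormal eigenvectors $f_i$. By concavity $S^k_\mu(A)\geq\sum_i\lambda_iS^k_\mu(f_i)\geq S^k_\mu(e_0)$. If equality holds, then every $f_i$ is coherent by (\ref{stab}). Since coherent states are never orthogonal, $A$ has rank one. Conversely, all coherent states give equality by invariance.
\end{proof}

We end with three questions. First, we expect (\ref{value}) to hold for all $k$ and all $\mu>1$. Outside the range of Theorem \ref{main}, our results give only $S^k_\mu(A)\geq-\log\omega_0$, by Theorem \ref{quad} and Jensen's inequality. For the Heisenberg group only finitely many windows remain.

Second, one would like to know whether coherent states minimize the output entropy of $\mathcal T^\nu_{\mu,k}$ for finite $\nu$. Our approach would require a substitute for Proposition \ref{weights}, with the Schatten $4$-norm in place of the $L^4$-norm.

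Third, the same problem can be posed for the generalized Husimi functions of $SU(2)$ in \cite{ARS}. There the factors corresponding to $t_j$ exceed $1$, so a stronger form of Lemma \ref{turan} would be needed.

\end{document}
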